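\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1} }
\newcommand{\proof}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}
\title{The Duality Construction via Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
Hein's article \cite{He} builds the moduli space of slope semistable rank
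two sheaves on a surface out of generalized theta functions, as Faltings
\cite{Fal} had done on curves. The outcome is a projective scheme whose
points correspond to Jordan--H\"older classes, and on which the theta
functions define a finite morphism. We give a simpler proof of this result
(Theorem \ref{main}).

The hard part is to tell inequivalent sheaves apart. A class consists of a
zero-cycle and a polystable bundle, and we read off both explicitly. The
cycle contributes linear factors to a polynomial attached to the sheaf. The
bundle, restricted to a curve and twisted so as to have no cohomology, is
described by square matrices, and the traces of their products determine it.
With these coordinates the moduli space is just the image of a map.
Positivity, and with it finiteness, comes down to the fact that regular
functions on a projective curve are constant.

The space goes back to Le Potier \cite{LP} and Li \cite{Li}. The treatment
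in \S8.2 of \cite{HL} uses the GIT moduli spaces of bundles on curves and the
connectedness of punctual Quot schemes. Hein uses Faltings' positivity
theorem, Bogomolov's inequality, and the Stein factorization of a blow up.
Tajakka \cite{Taj} avoids GIT by means of good moduli spaces of Bridgeland
semistable objects and the nef divisor of \cite{BM}; see \cite{MY} for a
recent generalization. None of these tools is needed below.

Several ideas are borrowed. The passage from bundles without cohomology to
modules is due to Van den Bergh \cite{VdB} for the curves $w^d=f(u,v)$; see
\cite{Bea} for spectral curves and \cite{KL} for finite morphisms in general.
The linear factors are familiar for jumping lines on the plane \cite{LT}, and
Li detects the cycle by a related argument with pencils. Our contribution is
to let these two facts carry the whole construction. We also prove the
auxiliary theorems, which are of a known kind. The restriction lemma combines
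the method of Mehta and Ramanathan \cite{MR} with a Chern class estimate on a
pencil (compare \cite{He2} and \cite{Lgr}). Lemma \ref{raynaud} is Raynaud's
theorem \cite{Ray}. Our proof of Langton's theorem \cite{Lan} is a global
form of Hein's.

Section \ref{duality} fixes the language. Section \ref{construction} states
the theorem and derives it from a list of steps, which are proved in Section
\ref{proofs}. Jumping curves are treated in Section \ref{barth}.

We work over $\C$ and, like \cite{He}, in rank two. Parameter spaces and
moduli spaces are reduced and of finite type. From the theory of semistable
sheaves we assume only boundedness and the openness of (semi)stability.

\section{Duality of sheaves}\label{duality}
\subsection{Definitions}
Let $S$ be a smooth connected projective surface and $H$ an ample divisor
with $|H|$ base point free. Fix an integer $c_2$ and a line bundle $\delta$
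with $\delta.H$ even, and put $\Delta=4c_2-\delta^2$. The letters $E,E'$
denote torsion free sheaves of rank two with determinant $\delta$ and second
Chern class $c_2$. A {\em family} is a flat family of such sheaves, and
stability means slope stability for $H$. The projections of a product
$T\times S$ are $p$ and $q$. We assume one of the following conditions:
\begin{itemize}
\item[(a)] no divisor $L$ satisfies $0<(2L-\delta).H\le\Delta/2$;
\item[(b)] the general curve in $|H|$ is rational.
\end{itemize}
For $\delta=\cO_S$, condition (a) is hypothesis (ii) of \cite[\S3.2]{He}; we
do not need his hypothesis (i). Condition (b) is the setting of
\cite[\S4]{He}. Note that $kH$ satisfies (a) for all $k\gg0$.

\head{Jordan--H\"older equivalence.}
If $E$ is stable, put $\gr E=E$. If $E$ is strictly semistable, choose a
sequence $0\to E_1\to E\to E_2\to0$ with $E_1,E_2$ torsion free of rank one
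and of equal slope, and put $\gr E=E_1\oplus E_2$. Set
$$V_E=(\gr E)^{\vee\vee},\qquad \tau_E=V_E/\gr E,\qquad
c_E=\sum_{P\in S}\ell_P\,P,$$
where $\ell_P$ is the length of $\tau_E$ at $P$. Two semistable sheaves are
{\em equivalent} if $V_E\cong V_{E'}$ and $c_E=c_{E'}$. (The choice of $E_1$
does not matter. This also follows from Proposition \ref{separate}, applied
to two choices for one sheaf.)

\head{Test sheaves.}
A {\em test sheaf} is a vector bundle $F$ of some rank $\rho>0$ on a curve
$Z\in|kH|$ with $\chi(F)=-\rho\,\delta.Z/2$. Thus
\begin{equation}\label{ch}
{\rm ch}(F)\,{\rm td}(S)=\rho k\,(0,\,H,\,-\delta.H/2),
\end{equation}
and for every coherent sheaf $G$ on $S$
\begin{equation}\label{chi}
\chi(G\Lo F)=\rho k\,\bigl(c_1(G)-\tfrac12\rk(G)\,\delta\bigr).H .
\end{equation}
For torsion free $G$ the derived tensor product is the ordinary one. A sheaf
is {\em acyclic} if all its cohomology vanishes, and we write $G\perp F$ if
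$G\otimes F$ is acyclic.

\head{Dual families.}
Let $Y$ be an open subset of a vector space $W$ whose complement has
codimension at least two. Let $z:W\to H^0(\cO_S(kH))$ be a linear surjection
without zeros on $Y$. It defines a family of curves $\cZ\subset Y\times S$. A
{\em dual family} is a vector bundle $\cF$ on $\cZ$ whose fibers $F_y$ are
test sheaves and whose class in $K_0(Y\times S)$ is pulled back from $S$. It
is {\em generated} if every semistable $E$ satisfies $E\perp F_y$ for some
$y\in Y$.

\subsection{The main example}
The following framings are those of \cite[\S3.1]{He}. Take $n\gg0$ and put
$$D=(2n-1)H+\delta-K_S,\qquad W=H^0(\cO_S(H))\oplus H^0(\cO_S(D))^{\oplus3}.$$
Let $Y$ consist of the quadruples $(z,\alpha_1,\alpha_2,\alpha_3)$ with
$z\ne0$ and without common zero on $S$. Vanishing at a given point imposes
four conditions, so $W\setminus Y$ has codimension at least two. The
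{\em framed family} of $H$ is
$$\cF=\ker\bigl(\alpha:\cO_\cZ(nH)^{\oplus3}\to\cO_\cZ(nH+D)\bigr).$$
Its fibers have rank two and determinant $\omega_Z\otimes\delta^{-1}$. It is
a dual family because $[\cO_\cZ]=1-[q^*\cO_S(-H)]$.

Every rank two bundle $F$ with this determinant on a curve $Z\in|H|$ is a
fiber for all $n\gg0$. Indeed, three general sections generate $F^\vee(nH)$.
Dualizing presents $F$ as the kernel of a surjection $\alpha$ on $Z$, and
$\alpha$ lifts to $S$ by Serre vanishing.

\section{The construction}\label{construction}
An {\em invariant} is a map $\psi$ from the set of equivalence classes to a
projective scheme such that $t\mapsto\psi(\cE_t)$ is a morphism for every
family $\cE$ of semistable sheaves.

In \S\ref{theta} we attach to a dual family a determinant line bundle $\cL$
on the base of every family, with sections $s_y$ for $y\in Y$. For a single
sheaf $E$ these form a polynomial $\theta_E$ on $W$, defined up to a scalar,
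and $\theta_E(y)\ne0$ if and only if $E\perp F_y$.

\begin{theorem}\label{main}
Assume {\rm(a)} or {\rm(b)}.
\begin{enumerate}
\item $E$ is semistable if and only if $E\perp F$ for a rank two bundle $F$
with determinant $\omega_Z\otimes\delta^{-1}$ on some $Z\in|H|$. The framed
family is generated for $n\gg0$.
\item The equivalence classes are the points of a projective scheme $X$.
Every family of semistable sheaves over $T$ induces a morphism $T\to X$, and
every invariant is a morphism on $X$.
\item Fix a generated dual family. Let $\cE$ be a family over a smooth
connected projective curve $B$ with semistable general member. Then $\cL$ is
trivial or ample on $B$. If it is trivial, all members are semistable and
equivalent.
\item Let $y_0,\dots,y_N$ be points of a dual family such that every
semistable $E$ satisfies $E\perp F_{y_i}$ for some $i$. Then the Barth
morphism
$$\beta:X\to\PP^N,\qquad E\mapsto(\theta_E(y_0):\dots:\theta_E(y_N))$$
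is finite.
\end{enumerate}
\end{theorem}
The proof has the following steps.

\begin{description}
\item[Boundedness.]
Semistable torsion free sheaves with fixed Hilbert polynomial are bounded
\cite[Theorem 3.3.7]{HL}. Hence a locally closed subset $Q$ of a Quot scheme
carries a family of semistable sheaves from which every such family is,
Zariski locally, pulled back. The condition defining an invariant need only
be checked on $Q$.

\item[Theta functions] (\S\ref{theta})
The map $\beta$ is an invariant.

\item[Semistability] (\S\ref{semistability})
Part 1 holds.

\item[Properness] (\S\ref{properness})
The image $X_\psi$ of an invariant $\psi$ is closed. Every irreducible curve
in it is the image of a family of semistable sheaves over a smooth connected
projective curve.

\item[Separation and positivity] (\S\ref{positivity})
Any two classes are separated by an invariant, and part 3 holds.

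\item[The moduli space.]
A pair of invariants is an invariant, and the locus in $Q\times Q$ where an
invariant takes equal values is closed. Choose $\varphi$ for which this locus
is minimal. By separation $\varphi$ is injective, so the points of the
projective scheme $X_\varphi$ are the classes.

For any invariant $\psi$, the projection $X_{(\varphi,\psi)}\to X_\varphi$ is
projective and bijective, hence finite and birational. It thus corresponds to
a coherent subalgebra of the normalization of $\cO_{X_\varphi}$. Choose
$\psi$ for which this subalgebra is maximal, and put $X=X_{(\varphi,\psi)}$.
Adding a further invariant no longer changes $X$, which proves part 2.

Suppose that $\beta$ contracts a curve in $X$. This curve is the image of a
family over a projective curve $B$. There $\cL$ is the pullback of $\cO(1)$,
hence trivial. By part 3, $B$ maps to a point of $X$, a contradiction. So
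$\beta$ is finite, which is part 4.
\end{description}

\section{Proofs of the steps}\label{proofs}
\subsection{The line bundle $\cL$ and the polynomial $\theta_E$}\label{theta}
For a family $\cE$ over $T$ and a test sheaf $F$ on $Z$, put
$$\cL_F=\bigl(\det Rp_*(\cE\Lo q^*F)\bigr)^{-1}.$$
As $Z$ contains no associated point of any $\cE_t$, the tensor product is a
$T$-flat sheaf with one-dimensional fibers. These have Euler characteristic
zero by (\ref{chi}). So the direct image is locally given by a square matrix.
Its determinant is a section $s_F$ of $\cL_F$, compatible with base change,
and $s_F(t)\ne0$ if and only if $\cE_t\perp F$.

If $T$ is a smooth connected projective curve, Riemann--Roch and (\ref{ch})
give
\begin{equation}\label{degree}
\deg\cL_F=-\chi(\cE\Lo q^*F)=\rho k\,d(\cE)
\end{equation}
with $d(\cE)$ independent of $F$. Taking $\rho=k=1$ shows that $d(\cE)$ is an
integer.

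For a dual family we make the same construction over $T\times Y$. The
determinant bundle depends only on the class of $\cF$ in $K_0$, so it is the
pullback of a line bundle $\cL$ on $T$. Its section is an element of
$H^0(T,\cL)\otimes\C[W]$. Evaluation at $y$ gives $s_y=s_{F_y}$, and
evaluation at $t$ gives the polynomial $\theta_{\cE_t}$. Since the units on
$Y$ are constant, $\theta_E$ depends only on $E$, up to a scalar.

\begin{lemma}\label{product}
Let $E$ be semistable.
\begin{enumerate}
\item For a test sheaf $F$ on $Z$, we have $E\perp F$ if and only if $Z$
misses $c_E$ and $V_E\perp F$. In that case $E\otimes F$ has a filtration by
acyclic sheaves with graded object $V_E\otimes F$.
\item For a generated dual family of rank $\rho$ we have, up to a scalar,
$$\theta_E=\theta_{V_E}\cdot\prod_{P\in S}z(P)^{\rho\,\ell_P},$$
where $z(P)$ is the linear form on $W$ obtained by evaluating $z$ at $P$.
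\end{enumerate}
\end{lemma}
\proof
If $E$ is strictly semistable, the sequence
$0\to E_1\otimes F\to E\otimes F\to E_2\otimes F\to0$ is exact and its terms
have $\chi=0$. Hence $E\perp F$ if and only if $\gr E\perp F$. If $Z$ meets
$c_E$, then ${\rm Tor}_1(\tau_E,F)$ is a nonzero subsheaf of finite length of
$\gr E\otimes F$, which therefore has sections. Otherwise
$\gr E\otimes F=V_E\otimes F$. This proves 1.

Put $R^i(G)=R^ip_*(q^*G\otimes\cF)$. For $G=E$, $E_i$ or $V_E$, the square
matrix computing these sheaves is generically invertible, by the above. So
$R^0(G)=0$, and the divisor of the determinant is the codimension one cycle of
the cokernel $R^1(G)$. As $\cF$ is flat over $S$, short exact sequences on $S$
give long exact sequences on $Y$. Thus $R^1(E)$ and $R^1(\gr E)$ have the same
cycle, and
$$0\to R^0(\tau_E)\to R^1(\gr E)\to R^1(V_E)\to0$$
is exact. The first term is filtered by the sheaves $\cF|_{Y\times P}$, each
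taken $\ell_P$ times. Such a sheaf is a rank $\rho$ bundle on the hyperplane
$z(P)=0$. \qed

In particular $\theta_E$ depends only on the class of $E$, so $\beta$ is an
invariant.

\subsection{Semistability}\label{semistability}
\begin{lemma}\label{restriction}
Let $V$ be a semistable rank two bundle with determinant $\delta$ and
$c_2(V)\le c_2$. Then $V|_Z$ is semistable for general $Z\in|H|$. If $V$ is
stable and $k\gg0$, then $V|_Z$ is stable for general $Z\in|kH|$.
\end{lemma}
\proof
By openness it is enough to consider the geometric generic curve of the
linear system. Suppose that on this curve $V$ has a unique line subbundle of
maximal degree. By Galois descent it is defined on the generic curve. It then
extends to a saturated, hence invertible, subsheaf $\cN\subset q^*V$ on the
incidence variety $I\subset|H|\times S$. As $I$ is a projective bundle over
$S$, we have $\cN=q^*L(-mh)$, where $L\in\Pic S$ and $h$ is the hyperplane
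class of $|H|=\PP^r$. Put $\xi=2L-\delta$ and $e=\xi.H$. We claim that
\begin{equation}\label{estimate}
4me-\xi^2\le\Delta\qquad\mbox{and}\qquad e\le2mH^2 .
\end{equation}
The inclusion of $\cN$ vanishes in codimension at least two. Therefore
$$0\le4c_2(q^*V\otimes\cN^{-1}).h^{r-1}=4c_2(V)-\delta^2+\xi^2-4me ,$$
which gives the first inequality. A general pencil defines a section of
$I\to S$ away from its finitely many base points, and this section pulls $h$
back to $H$. We obtain a nonzero map $L(-mH)\to V$, which extends over the
base points. Semistability gives the second inequality.

If the restriction is unstable, the subbundle is unique and $e>0$. Then
$m\ge1$, and the Hodge index theorem gives $\xi^2\le e^2/H^2\le2me$. Hence
$2e\le2me\le\Delta$, contrary to (a). Case (b) is completed in Lemma
\ref{gm}.

Now let $V$ be stable. By the Hodge index theorem, the line bundles $L$ with
$\xi.H=0$ and $-\xi^2\le\Delta$ lie in finitely many components of $\Pic S$.
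So for $k\gg0$ condition (a) holds for $kH$, and by Serre duality and
vanishing
$$H^1(V\otimes V^\vee(-kH))=0,\qquad H^1(V\otimes L^{-1}(-kH))=0
\quad\mbox{for all these }L .$$
The restriction of $V$ to the geometric generic curve of $|kH|$ is then
semistable and simple. Suppose that it has a line subbundle of the same slope.
This is unique, since two would split it. By (\ref{estimate}) for $kH$, with
$e=0$, it is the restriction of one of the above $L$. For general $Z$ the
inclusion $L|_Z\to V|_Z$ now lifts to $S$, contradicting stability. \qed

\begin{lemma}\label{raynaud}
{\rm(\cite{Ray})} Let $G$ be a semistable rank two bundle of even degree on a
smooth connected projective curve $Z$. Then $G\otimes A$ is acyclic for a
general line bundle $A$ with $\chi(G\otimes A)=0$.
\end{lemma}
\proof
Let $U_j\subset\Pic Z$ be the open set where $\chi(G\otimes A)=2j$ and
$H^1(G\otimes A)=0$. It is nonempty for $j\gg0$. Suppose that
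$U_j\ne\emptyset=U_{j-1}$ for some $j\ge1$, and let $A\in U_j$. As
$H^1(G\otimes A(-x))\ne0$ for all $x$, the sections of $G\otimes A$ generate it
at no point. So they all lie in $N_A\otimes A$ for a unique line subbundle
$N_A\subset G$.

Since $2j\ge2$, some nonzero section vanishes at any given point $x$. It is
also a section of $G\otimes A(y-x)$. Hence $N_{A(y-x)}=N_A$ whenever
$A(y-x)\in U_j$. A sequence of $g(Z)$ general moves of this kind stays in
$U_j$ and ends at a general point $A'$ of $U_j$. Thus the general line bundle
$N_A\otimes A'$ has $2j$ sections. But a general line bundle has
$h^0=\max(0,\chi)$, and $\chi(N_A\otimes A')\le j$ by semistability. \qed

\head{Proof of part 1 of Theorem \ref{main}.}
For a test line bundle $A$ on a smooth curve $Z$ put
$$F_A=A\oplus(\omega_Z\otimes\delta^{-1}\otimes A^{-1}).$$
An acyclic sheaf on $Z$ is locally free, so Serre duality shows that
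$E\perp A$ if and only if $E\perp F_A$. If $E$ is semistable, the two lemmas
applied to $E^{\vee\vee}$ give $E\perp A$ for general $Z\in|H|$ and general
$A$. Finitely many $F_A$ suffice for all points of $Q$, and for $n\gg0$ they
all occur in the framed family.

Conversely, let $G\subset E$ be a saturated destabilizing subsheaf and $F$ any
test sheaf. Then $G\otimes F\subset E\otimes F$, and $G\otimes F$ has sections
by (\ref{chi}). \qed

\subsection{Properness}\label{properness}
\begin{lemma}\label{langton}
{\rm(\cite{Lan})} Let $B$ be a smooth connected projective curve. A family of
semistable sheaves over a dense open subset of $B$ agrees generically with a
family of semistable sheaves over $B$.
\end{lemma}
\proof
Consider all $B$-flat coherent sheaves $\cE$ on $B\times S$ which agree with
the given family over some dense open subset. They exist and are torsion
free, although finitely many fibers may have torsion. Formula (\ref{degree})
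still defines $d(\cE)$. A general $Z\in|H|$ contains no associated point of
any fiber. For general $A$ on $Z$, the section $s_A$ is therefore defined on
all of $B$, and it is nonzero by \S\ref{semistability}. So $d(\cE)\ge0$.

Choose $\cE$ with $d(\cE)$ minimal. Enlarge it inside $\cE^{\vee\vee}$ by the
maximal subsheaf of finite length of $\cE^{\vee\vee}/\cE$. By (\ref{chi}) this
does not change $d(\cE)$. Now $\cE$ has depth at least two at closed points,
so no fiber has a nonzero subsheaf of finite length. If a fiber $\cE_b$ has
torsion or is unstable, it therefore has a subsheaf $G$ with
$\chi(G\Lo A)>0$, by (\ref{chi}). The kernel $\cE'$ of $\cE\to\cE_b/G$ then
has $d(\cE')=d(\cE)-\chi(G\Lo A)$, which contradicts minimality. \qed

Let $\psi$ be an invariant, and $C$ an irreducible closed curve in its target
whose general point lies in $X_\psi$. Choose an irreducible curve in $Q$
dominating $C$, and apply the lemma to its smooth projective model $B$. The
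resulting morphism from $B$ has image $C$, so $C\subset X_\psi$. Since
$X_\psi$ is constructible, it follows that it is closed.

\subsection{Separation and positivity}\label{positivity}
\begin{lemma}\label{traces}
Let $Z$ be a smooth connected projective curve. There are complex valued
functions $\tr_w$ on the isomorphism classes of acyclic sheaves on $Z$ which
are additive in short exact sequences, are regular in flat families, and
together separate the polystable acyclic bundles.
\end{lemma}
\proof
Fix a finite morphism $f:Z\to\PP^1$. Let $R\supset\C[u]$ be the coordinate
ring of $f^{-1}(\mathbb A^1)$. If $G$ is acyclic then so is $f_*G$. Hence,
canonically,
$$f_*G=M(G)\otimes\cO(-1),\qquad M(G)=H^0(G\otimes f^*\cO(1)).$$
Over $\mathbb A^1$, an element $a\in R$ acts on this sheaf by a matrix
polynomial $\sum a_iu^i$ with $a_i\in{\rm End}\,M(G)$. Thus $M$ is an exact
functor to finite dimensional modules over the free associative algebra on the
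symbols $a_i$ ($a\in R$, $i\ge0$). For a word $w$ in these symbols, let
$\tr_w(G)$ be its trace on $M(G)$. This is additive. In a flat family the
spaces $M(G)$ form a vector bundle, the displayed isomorphism holds over the
base, and the $a_i$ are endomorphisms of that bundle. So $\tr_w$ is regular.

Let $U\subset M(G)$ be a submodule. The subbundle $U\otimes\cO(-1)$ is
preserved by $f_*\cO_Z$ over $\mathbb A^1$, hence everywhere. It is therefore
the direct image of a subsheaf of $G$ with $\chi=0$. So $M(G)$ is simple if $G$
is stable, and semisimple if $G$ is polystable. In the same way, an
isomorphism of modules $M(G)\cong M(G')$ gives an $f_*\cO_Z$-linear
isomorphism $f_*G\cong f_*G'$, that is, $G\cong G'$. Finally, two finite
dimensional semisimple modules over a $\C$-algebra with the same character are
isomorphic \cite[XVII, Corollary 3.8]{La}. \qed

Let $A$ be a test line bundle on a smooth curve. For $E\perp A$ we call
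$\gamma(E)=\tr_w(E\otimes A)$ a {\em trace function}. In any family it is
regular where $s_A\ne0$. By part 1 of Lemma \ref{product}, both the condition
$E\perp A$ and the value $\gamma(E)$ depend only on the class of $E$.

\begin{proposition}\label{separate}
Let $E$ and $E'$ be inequivalent semistable sheaves, and let $k\gg0$.
\begin{enumerate}
\item If $V_E\cong V_{E'}$, then $\theta_E$ and $\theta_{E'}$ are not
proportional, for any generated framed family of $kH$.
\item If $V_E\not\cong V_{E'}$, there is a test line bundle $A$ on a smooth
$Z\in|kH|$ with $E\perp A$ and $E'\perp A$, and a trace function with
$\gamma(E)\ne\gamma(E')$.
\end{enumerate}
\end{proposition}
\proof
In the first case $c_E\ne c_{E'}$. Since $kH$ is very ample, the linear forms
$z(P)$ are pairwise nonproportional. Now apply part 2 of Lemma \ref{product}.

In the second case take $Z$ general. It misses both cycles, and $V_E|_Z$ and
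$V_{E'}|_Z$ are polystable by Lemma \ref{restriction}. They are not
isomorphic. Indeed, $H^1(V_E^\vee\otimes V_{E'}(-kH))=0$, so an isomorphism
would lift to a map $V_E\to V_{E'}$ whose determinant is a nonzero constant.
Choose $A$ by Lemma \ref{raynaud} and $w$ by Lemma \ref{traces}. \qed

\head{Separation by invariants.}
Take a generated framed family of $kH$, and points $y_0,\dots,y_N$ whose
sections $s_0,\dots,s_N$ have no common zero on $Q$. We are free to add
points. In case 1 we can thus arrange that the invariant $(s_0:\dots:s_N)$
separates $E$ from $E'$.

In case 2 we take $n$ so large that we may choose $F_{y_0}=F_A$. Then $\gamma$
is regular where $s_0\ne0$. For $m\gg0$ the product $\gamma s_0^m$ extends to
a section of $\cL^{\otimes m}$ on $Q$ which vanishes wherever $s_0$ does. So
$$(s_0^m:\dots:s_N^m:\gamma s_0^m)$$
is a morphism on $Q$ which is constant on classes. It separates $E$ from $E'$.
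\qed

\head{Proof of part 3 of Theorem \ref{main}.}
Some $s_y$ is nonzero on $B$, so $\cL$ is trivial or ample. Suppose that it is
trivial. By (\ref{degree}), $\cL_F$ has degree zero for every test sheaf $F$.
Hence every $s_F$ vanishes identically or nowhere. In particular all members
are semistable. Moreover, for every dual family the polynomials
$\theta_{\cE_b}$ are proportional. A trace function defined at one point of
$B$ is regular on all of $B$, and so it is constant. By Proposition
\ref{separate}, all members are equivalent. \qed

\head{Remark:}
The formulation in \cite[\S2]{He} is recovered as follows. Let $\bar Q$ be the
closure of the graph of $Q\to X$ in the product of the Quot scheme with $X$.
It resolves the rational map given by the theta functions. As $\beta$ is
finite, the Stein factorization of $\bar Q\to\PP^N$ maps onto $X$, so each of
its points determines exactly one class.

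\section{The Barth morphism and jumping curves}\label{barth}
Assume (b). Kodaira vanishing gives $H^1(\cO_S(-H))=0$. Hence $h^0(\cO_Z)=1$
for all $Z\in|H|$, and $H^1(\cO_S)=0$. We first settle the remaining case of
Lemma \ref{restriction} by the classical argument of Grauert and M\"ulich (see
\cite[II.2]{OSS}).

\begin{lemma}\label{gm}
Under {\rm(b)}, a semistable rank two bundle $V$ with determinant $\delta$ is
semistable on the general curve $Z\in|H|$.
\end{lemma}
\proof
Otherwise we have $\cN\subset q^*V$ as in Lemma \ref{restriction}, with
$m\ge1$ and $e>0$. As $e$ is even, $e\ge2$. Differentiation along the fibers
of $I\to S$ gives a map $T_{I/S}\to{\mathcal H}om(\cN,q^*V/\cN)$. On a general
$Z\cong\PP^1$ its target is $\cO_{\PP^1}(-e)$. Its source is the kernel of
$H^0(\cO_Z(H))\otimes\cO_Z\to\cO_Z(H)$, which is a sum of copies of
$\cO_{\PP^1}(-1)$. So the map vanishes generically, and $\cN$ is pulled back
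from $S$. This contradicts $m\ge1$. \qed

Twisting $E$ by $K_S+H$ changes $\delta.H$ by $-4$, so there are two cases. In
both we take $W=H^0(\cO_S(H))$ and $Y=W\setminus\{0\}$.

\head{Case 1: $\delta.H=-2$.}
Put $\cF=\cO_\cZ$.

\head{Case 2: $\delta.H=0$.}
The relative dualizing sheaf $\omega=\cO_\cZ(K_S+H)$ has $p_*\omega=0$ and
$R^1p_*\omega=\cO_Y$. The section $1$ thus defines an extension
$0\to\omega\to\cF\to\cO_\cZ\to0$ which splits on no fiber. On a smooth fiber
it is $\cO_{\PP^1}(-1)^{\oplus2}$.

\medskip
These are the test sheaves of \cite[\S4]{He}. In both cases $\cF$ is a dual
family, and it is generated by Lemma \ref{gm}. The zero set of $\theta_E$ is a
cone, so $\theta_E$ is homogeneous. It is the equation of the divisor
$D_E\subset|H|$ of jumping curves.

\begin{theorem}
The map $E\mapsto D_E$ is a finite morphism on $X$.
\end{theorem}
\proof
The polynomials $\theta_E$ come from one element of
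$H^0(Q,\cL)\otimes\C[W]$, so they span a finite dimensional space. Evaluation
at suitable points $y_0,\dots,y_N$ gives coordinates on this space. In these
coordinates the map is the morphism $\beta$ of Theorem \ref{main}. \qed

\end{document}
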